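\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.74}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}
\newcommand{\gO}{\Omega}
\newcommand{\uk}{\underline{\kappa}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gs}{g^*_{\gd,\gb}}

\begin{document}

\title[The critical curve of the annealed charged polymer]
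{The critical curve of the annealed charged polymer
in dimensions two and higher: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Berger, den Hollander
and Poisat on the \emph{critical curve} of the annealed charged polymer on $\Z^d$,
$d\geq 2$. Their analysis of bridges and of large deviations of the self-intersection
local time is replaced by Jensen's inequality for a walk with a small drift.
A supermartingale at geometric times gives a matching bound. As a result we also
obtain the sharp asymptotics that they conjectured, both for the critical curve at
small charge bias and for the free energy at small inverse temperature. For $d=2$
the constant they state for the critical curve has to be multiplied by $4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

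The charged polymer of Kantor and Kardar~\cite{KK91} is a random walk whose monomers
carry random charges that interact when they occupy the same site. Caravenna,
den Hollander, P\'etr\'elis and Poisat~\cite{CdHPP16} analysed the annealed model
on $\Z$ by means of the Ray-Knight formula. Berger, den Hollander and
Poisat~\cite{BdHP18} then treated $\Z^d$, $d\geq 2$. Their central result,
\cite[Theorem 1.5]{BdHP18}, describes the curve that separates a \emph{collapsed
phase} from an \emph{extended phase}. Its proof relies on a large deviation analysis
of the self-intersection local time, on Hammersley-Welsh unfolding, and on estimates
for walks conditioned to be bridges.

Here we prove that theorem without these tools. The only limit theorems we use are
the central limit theorem and the classical asymptotics of the return probability
of simple random walk. Section~\ref{ss:model} recalls the model,
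Section~\ref{ss:main} states the results, Section~\ref{ss:disc} compares them with
earlier work, and Section~\ref{ss:outline} gives the plan. We write
$\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Numbered references to \cite{BdHP18}
are to its arXiv version.

\subsection{Model and assumptions}\label{ss:model}

Fix $d\geq 2$. Under $P$, with expectation $E$, let $(S_i)_{i\in\N_0}$ be simple
random walk on $\Z^d$ with $S_0=0$, and put
$\ell_n(x)=\sum_{i=1}^n\ind_{\{S_i=x\}}$. Under $\bbP$, with expectation $\bbE$,
let $(\go_i)_{i\in\N}$ be i.i.d.\ real charges such that
\[
M(\gd)=\bbE[e^{\gd\go_1}]<\infty\quad\forall\,\gd\in\R,\qquad
\bbE[\go_1]=0,\qquad \bbE[\go_1^2]=1 .
\]
Put $m_k=\bbE[\go_1^k]$, $\gO_\ell=\go_1+\dots+\go_\ell$ and $f(\gd)=-\log M(\gd)$.
Under $\bbP^\gd$ the charges are i.i.d.\ with density $e^{\gd\go_1}/M(\gd)$ relative
to their law under $\bbP$. For a charge bias and an inverse temperature
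$(\gd,\gb)\in\cQ=[0,\infty)\times(0,\infty)$, the Hamiltonian and the annealed
partition function are
\[
H_n=\sum_{x\in\Z^d}\Big(\sum_{i=1}^n\go_i\ind_{\{S_i=x\}}\Big)^2,\qquad
\Z_n^{\gd,\gb}=(\bbE^\gd\times E)\big[e^{-\gb H_n}\big].
\]
The \emph{annealed free energy} and its \emph{excess} are
\[
F(\gd,\gb)=\limsup_{n\to\infty}\frac1n\log\Z_n^{\gd,\gb},\qquad
F^*(\gd,\gb)=F(\gd,\gb)-f(\gd).
\]

For $V\colon\N_0\to\R$ with $V(0)=0$, set
\[
Z_n(V)=E\Big[\exp\sum_{x\in\Z^d}V(\ell_n(x))\Big],\qquad
\Phi(V)=\limsup_{n\to\infty}\frac1n\log Z_n(V).
\]
The functional $\Phi$ is non-decreasing in $V$, and adding $b\ell$ to $V(\ell)$ adds
$b$ to $\Phi(V)$. Define the \emph{single-site partition functions}
\[
g_{\gd,\gb}(\ell)=\bbE^\gd\big[e^{-\gb\gO_\ell^2}\big],\qquad
\gs(\ell)=\bbE\big[e^{\gd\gO_\ell-\gb\gO_\ell^2}\big]=M(\gd)^\ell g_{\gd,\gb}(\ell).
\]
Integrating out the charges site by site gives
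$\Z_n^{\gd,\gb}=Z_n(\log g_{\gd,\gb})$, so that
\begin{equation}\label{eq:FPhi}
F(\gd,\gb)=\Phi(\log g_{\gd,\gb}),\qquad F^*(\gd,\gb)=\Phi(\log\gs).
\end{equation}

\subsection{Main theorems}\label{ss:main}

We begin with the bounds that allow the two phases to be defined.

\begin{theorem}\label{thm:fe}
For all $(\gd,\gb)\in\cQ$,
\[
f(\gd)\leq\liminf_{n\to\infty}\frac1n\log\Z_n^{\gd,\gb}\leq F(\gd,\gb)\leq 0 .
\]
\end{theorem}

Thus $F^*\geq0$. The collapsed phase is $\cC=\{F^*=0\}$, the extended phase is
$\cE=\{F^*>0\}$, and the critical curve is
\[
\gb_c(\gd)=\inf\{\gb>0\colon F^*(\gd,\gb)=0\}.
\]
The main theorem involves the constants
\[
\gl_2=\frac2\pi,\qquad \gl_d=1+2\sum_{j\in\N}P(S_j=0)\quad(d\geq3),\qquad
\uk=\tfrac1{12}m_4-\tfrac13m_3^2 .
\]

\begin{theorem}\label{thm:crit}
{\rm (i)} The function $\gb_c$ is finite, continuous, strictly increasing and convex
on $[0,\infty)$, and $\gb_c(0)=0$. Moreover,
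$\cC=\{(\gd,\gb)\in\cQ\colon\gb\geq\gb_c(\gd)\}$.\\
{\rm (ii)} Write $\gb_c(\gd)=\tfrac12\gd^2-\tfrac13m_3\gd^3-\gep_\gd$. As
$\gd\downarrow0$,
\begin{equation}\label{eq:sharp}
\gep_\gd=
\begin{cases}
[\gl_2+o(1)]\,\gd^4\log(1/\gd), & d=2,\\[2pt]
\big[\tfrac14(\gl_d-1)+\uk+o(1)\big]\,\gd^4, & d\geq3.
\end{cases}
\end{equation}
{\rm (iii)} Let $T=\sup\{t>0\colon\bbP(\go_1\in t\Z)=1\}$, with $\sup\emptyset=0$.
Then
\[
\lim_{\gd\to\infty}\frac{\gb_c(\gd)}{\gd}=\frac1T\in(0,\infty].
\]
If $\go_1$ has a bounded density, then $\gb_c(\gd)\sim\gd^2/(4\log\gd)$ as
$\gd\to\infty$.
\end{theorem}

The same method determines the free energy at weak interaction.

\begin{theorem}\label{thm:high}
Fix $\gd>0$, and let $m(\gd)$ and $v(\gd)$ be the mean and the variance of $\go_1$
under $\bbP^\gd$. As $\gb\downarrow0$,
\[
F(\gd,\gb)\sim
\begin{cases}
-\gl_2\,m(\gd)^2\,\gb\log(1/\gb), & d=2,\\[2pt]
-\big[\gl_d\,m(\gd)^2+v(\gd)\big]\,\gb, & d\geq3.
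\end{cases}
\]
\end{theorem}

\subsection{Discussion}\label{ss:disc}\mbox{}

\medskip\noindent{\bf 1.}
Theorems~\ref{thm:fe}--\ref{thm:high} contain Theorems 1.3, 1.5 and 1.6 of
\cite{BdHP18}, with the one correction described in item 2. In place of
\eqref{eq:sharp}, that paper has the upper bound on $\gep_\gd$ together with the
weaker lower bound $\gep_\gd\geq[\uk+o(1)]\gd^4$. Similarly, it has only the lower
bound on $F$ in Theorem~\ref{thm:high} with the sharp constant. The full statements
are its Conjectures 1.8 and 1.9, of which we know no earlier proof.

\medskip\noindent{\bf 2.}
For $d=2$, Theorem 1.5(ii) and Conjecture 1.8 of \cite{BdHP18} have the constant
$\frac14\gl_2$ where \eqref{eq:sharp} has $\gl_2$. The discrepancy arises in
\cite[Section 4.3]{BdHP18}: when $u\approx\frac14\gd^4$ is substituted into
$\gl_2u\log(1/u)$, the factor $4$ in $\log(1/u)\sim4\log(1/\gd)$ is lost. The
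argument given there leads to $\gl_2$. Since \eqref{eq:sharp} is two-sided, it shows
that the upper bound with $\frac14\gl_2$ is false.

\medskip\noindent{\bf 3.}
The simplification comes from Proposition~\ref{pr:lower}, whose proof takes a few
lines. It replaces Section 2, Lemma 4.2 and Appendix A of \cite{BdHP18}. It needs no
restriction on the maximal local time, because our expansion of $\log\gs(\ell)$ is
valid for every $\ell$. Proposition~\ref{pr:upper} is needed only for the bounds
that \cite{BdHP18} does not prove, as far as the critical curve is concerned (see
Remark~\ref{rem:weak}). It keeps the fixed penalty paid by each heavily visited
site, and does not require the conjecture on the trimmed range in
\cite[Appendix C]{BdHP18}.

\medskip\noindent{\bf 4.}
Several ingredients are borrowed. From \cite{BdHP18} we take the confinement strategy
for Theorem~\ref{thm:fe}, the convexity and finiteness arguments for
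Theorem~\ref{thm:crit}(i), and the treatment of the single-site partition functions
in two regimes (a moment expansion for small $\ell$, a Gaussian or exponential
estimate for large $\ell$). Cutting time into blocks is also used there, for weakly
self-avoiding walk. Theorem~\ref{thm:crit}(iii) goes back to \cite{CdHPP16} for
$d=1$, and \cite{BdHP18} refers to that proof; we write out a direct argument.
Combining a change of measure with Jensen's inequality is a standard device, and so is
killing a walk at a geometric time (see e.g.\ Lawler~\cite{L91}).

\medskip\noindent{\bf 5.}
By Theorem~\ref{thm:fe}, the limes superior defining $F$ is a limit, equal to
$f(\gd)$, on all of $\cC$ and for every charge distribution. In
\cite[Theorem 1.7]{BdHP18} convergence is derived on part of $\cC$, for bounded
densities, from super-additivity of $\log\gs$ at large $\gb$. We do not use that
property, and it needs a further hypothesis. Indeed, if $\go_1$ has a bounded density
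with support $[-5x_0,-4x_0]\cup[x_0,2x_0]$, $x_0>0$, then
$\gb^{-1}\log\gs(1)\to-x_0^2$ and $\gb^{-1}\log\gs(2)\to-4x_0^2$ as $\gb\to\infty$.

\subsection{Outline and open questions}\label{ss:outline}

Section~\ref{s:walk} contains two bounds on $\Phi$ that make no reference to charges.
Theorems~\ref{thm:fe}, \ref{thm:crit} and \ref{thm:high} are proved in
Sections~\ref{s:fe}, \ref{s:crit} and \ref{s:high}, respectively. Among the questions
raised in \cite{BdHP18}, we leave open the existence of the free energy as a limit
in $\cE$, its analyticity there, and the order of the phase transition.

\section{Weakly self-interacting walk}\label{s:walk}

For $p\in(0,1)$, let
\[
r(p)=\sum_{j\in\N}(1-p)^jP(S_j=0),\qquad
\rho(p)=\begin{cases}\tfrac12\gl_2\log(1/p),&d=2,\\[2pt]
\tfrac12(\gl_d-1),&d\geq3.\end{cases}
\]
Recall that $P(S_{2k}=0)\sim1/(\pi k)$ for $d=2$, and that the walk is transient for
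$d\geq3$ (Spitzer~\cite{S76}). Hence $r(p)\sim\rho(p)$ as $p\downarrow0$.
Consequently,
\begin{equation}\label{eq:r}
r(p)\sim\rho(w)\qquad\text{if }p,w\downarrow0\text{ with }\log p\sim\log w.
\end{equation}
Note that $\rho(w)$ is bounded away from $0$ as $w\downarrow0$. The two propositions
below show that a reward $a$ per monomer balances a small penalty $w$ per
self-intersection when $a\approx w\rho(w)$.

\subsection{Lower bound: a walk with drift}

\begin{proposition}\label{pr:lower}
Let $a\in\R$ and $w,w'\geq0$. Suppose that
$V(\ell)\geq a\ell-w\binom\ell2-w'\binom\ell3$ for all $\ell\in\N$. Then
\[
\Phi(V)\geq a-w\,r(p)-w'\,r(p)^2-2p\qquad\forall\,p\in(0,1).
\]
\end{proposition}

\begin{proof}
Define $\theta\in(0,1)$ by $1-\theta^2=(1-p)^2$. Let $P_\theta$ be the law of the walk
that takes the step $\pm e_i$ with probability $(1\pm\theta)/2d$, $1\leq i\leq d$.
Its relative entropy per step with respect to $P$ is
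\[
\tfrac{1+\theta}2\log(1+\theta)+\tfrac{1-\theta}2\log(1-\theta)\leq\theta^2\leq2p .
\]
A closed path has equally many steps of each sign, so
$P_\theta(S_j=0)=(1-p)^jP(S_j=0)$. Therefore
\[
E_\theta\Big[\sum_x\binom{\ell_n(x)}k\Big]
=\sum_{1\leq i_1<\dots<i_k\leq n}P_\theta(S_{i_1}=\dots=S_{i_k})\leq n\,r(p)^{k-1}.
\]
Changing measure and applying Jensen's inequality, we get
\[
\log Z_n(V)\geq E_\theta\Big[\sum_xV(\ell_n(x))\Big]-2pn
\geq n\big[a-w\,r(p)-w'\,r(p)^2-2p\big].\qedhere
\]
\end{proof}

\subsection{Upper bound: a supermartingale}

\begin{proposition}\label{pr:upper}
Fix $\eta\in(0,1)$ and $c>0$. For small $w>0$, put
\[
a=(1-\eta)w\rho(w),\qquad q(\ell)=a\ell-w\binom\ell2,\qquad
V(\ell)=q(\ell)\vee(-2c).
\]
If $w$ is small enough, then $Z_n(V)\leq n/w$ for all $n\in\N$. In particular,
$\Phi(V)\leq0$.
\end{proposition}

\begin{proof}
The proof has 3 Steps. We show that, during a block of time of geometric length, one
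site is unprofitable on average (Step 1), and that so is every set of sites (Step 2).
The blocks can then be concatenated, whatever the past local times are (Step 3).

Asymptotics refer to $w\downarrow0$. Put $p=w\log^2(1/w)$, $r=r(p)$, $\rho=\rho(w)$
and $W=q\vee(-c)$. By \eqref{eq:r},
\begin{equation}\label{eq:scales}
r\sim\rho,\qquad a/p\to0,\qquad wr/p\to0 .
\end{equation}
Enlarge $P$ by a sequence of Bernoulli trials with success probability $p$, indexed by
$\N$ and independent of $S$. Let $\tau_k$ be the time of the $k$-th success, with
$\tau_0=0$, and abbreviate $\tau=\tau_1$.

\medskip\noindent{\bf 1.\ One site.}
Define
\[
N=\ell_\tau(S_1),\qquad \xi=e^{W(N)}-1,\qquad
J=\sum_x\binom{\ell_\tau(x)}2,\qquad D=e^{a\tau}-e^{-wJ}.
\]
These are functions of the path $(S_j-S_1)_{1\leq j\leq\tau}$. We claim that, for
small $w$,
\begin{equation}\label{eq:onesite}
E\big[\xi+|\xi|D\big]\leq0 .
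\end{equation}

By the Markov property and the lack of memory of $\tau$, the variable $N$ is geometric
on $\N$, with mean $1+r$. Hence $E[\binom N2]=r(1+r)$ and $E[N^k]=O(\rho^k)$ for each
$k$, which gives
\[
E[q(N)]=(1+r)(a-wr)\leq-[\eta+o(1)]\,w\rho^2,\qquad E[q(N)^2]=O(w^2\rho^4).
\]
We have $\max q\leq(a+w)^2/2w\leq1$ for small $w$. For $x\leq1$,
\[
e^{x\vee(-c)}-1\leq x+(1+1/c)\,x^2,\qquad |e^{x\vee(-c)}-1|\leq2|x| .
\]
Since $w\rho^2\to0$, it follows that
\begin{equation}\label{eq:xi}
E[\xi]\leq-[\eta+o(1)]\,w\rho^2,\qquad\|\xi\|_2=O(w\rho^2).
\end{equation}
Next, $E[e^{2a\tau}]=p/(e^{-2a}-1+p)\to1$ by \eqref{eq:scales}, and
$E[J]=\sum_{i,j\in\N}(1-p)^{i+j-1}P(S_j=0)=r/p$. Therefore
\[
\|D\|_2\leq\|e^{a\tau}-1\|_2+\|1-e^{-wJ}\|_2
\leq\big(E[e^{2a\tau}]-1\big)^{1/2}+(wr/p)^{1/2}\to0 .
\]
Now \eqref{eq:onesite} follows from \eqref{eq:xi} and the Cauchy-Schwarz inequality.

\medskip\noindent{\bf 2.\ A set of sites.}
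For $A\subset\Z^d$, let $Y_A=\exp\sum_{x\in A}W(\ell_\tau(x))$. We claim that
\begin{equation}\label{eq:set}
E[Y_A]\leq1\qquad\forall\,A\subset\Z^d.
\end{equation}
Since $-w\binom\ell2\leq W(\ell)\leq a\ell$, both $Y_A$ and $1$ lie in
$[e^{-wJ},e^{a\tau}]$. Thus, for every path,
\begin{equation}\label{eq:D}
|Y_A-1|\leq D\qquad\forall\,A\subset\Z^d .
\end{equation}
Remove the sites from $A$ in the order in which they are visited. That is, let $A_0=A$,
$A_i=A\setminus\{S_1,\dots,S_i\}$ and $B_i=\{\tau\geq i,\,S_i\in A_{i-1}\}$. Because
$Y_{A_\tau}=1$,
\[
Y_A-1=\sum_{i=1}^\tau\big(Y_{A_{i-1}}-Y_{A_i}\big)
=\sum_{i\in\N}\ind_{B_i}\big(e^{W(\ell_\tau(S_i))}-1\big)\,Y_{A_i}.
\]
Let $\xi_i,D_i$ be the variables $\xi,D$ computed from the path
$(S_j-S_i)_{i\leq j\leq\tau}$. On $B_i$, neither $S_i$ nor any site of $A_i$ is visited
at times $1,\dots,i-1$. Hence $e^{W(\ell_\tau(S_i))}-1=\xi_i$, and \eqref{eq:D} applied
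to this path gives $|Y_{A_i}-1|\leq D_i$. Given $B_i$, the pair $(\xi_i,D_i)$ has the
law of $(\xi,D)$. As $\sum_iP(B_i)\leq E[\tau]<\infty$, we may take expectations term
by term, and \eqref{eq:onesite} gives
\[
E[Y_A]-1\leq\sum_{i\in\N}P(B_i)\,E\big[\xi+|\xi|D\big]\leq0 .
\]

\medskip\noindent{\bf 3.\ Concatenation.}
For $k,\ell\in\N_0$,
\begin{equation}\label{eq:incr}
V(k+\ell)-V(k)\leq W(\ell)\,\ind_{\{q(k)>-c\}} .
\end{equation}
Indeed, if $q(k)>-c$, then the left-hand side is the maximum of
$q(k+\ell)-q(k)=q(\ell)-wk\ell$ and $-2c-q(k)<-c$. If $q(k)\leq-c$, then
$q(k+\ell)\leq q(k)$, because $q$ is concave and $q(0)=0$.

Put $U_k=\exp\sum_xV(\ell_{\tau_k}(x))$. Condition on the walk and the trials up to
time $\tau_k$. By \eqref{eq:incr}, $U_{k+1}/U_k$ is at most the variable $Y_A$ computed
from the next block, with $A=\{x\colon q(\ell_{\tau_k}(S_{\tau_k}+x))>-c\}$. So
$(U_k)_{k\in\N_0}$ is a supermartingale by \eqref{eq:set}, and $E[U_k]\leq1$. Finally,
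the $n$-th trial is a success with probability $p$, independently of $S$, so that
\[
p\,Z_n(V)=\sum_{k=1}^nE\big[U_k\ind_{\{\tau_k=n\}}\big]\leq n .
\]
Since $p\geq w$ for small $w$, the proof is complete.
\end{proof}

\section{Bounds on the annealed free energy}\label{s:fe}

We prove Theorem~\ref{thm:fe}. The bound $F\leq0$ holds because $H_n\geq0$.

Fix $\gep>0$. By the central limit theorem,
$\bbP(0\leq\gO_\ell\leq\sqrt{\gep\ell/\gb})$ has a positive limit as $\ell\to\infty$.
Since $\gs>0$, there is a $c_\gep\in(0,1]$ such that
$\gs(\ell)\geq c_\gep e^{-\gep\ell}$ for all $\ell$. Let $R\geq2$ be an integer and
$\Lambda=(-R,R)^d\cap\Z^d$. The function $h(x)=\prod_{i=1}^d\cos(\pi x_i/2R)$ is an
eigenfunction, with eigenvalue $\cos(\pi/2R)$, of the walk killed on leaving $\Lambda$.
Since $h\leq1=h(0)$, the walk stays in $\Lambda$ up to time $n$ with probability at
least $\cos^n(\pi/2R)$. Hence
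\[
M(\gd)^n\,\Z_n^{\gd,\gb}=Z_n(\log\gs)\geq c_\gep^{|\Lambda|}\,e^{-\gep n}\cos^n(\pi/2R).
\]
Take logarithms, divide by $n$ and let $n\to\infty$. Then let $R\to\infty$ and
$\gep\downarrow0$. \qed

\section{Critical curve}\label{s:crit}

This section proves Theorem~\ref{thm:crit}: part (i) in Section~\ref{ss:general},
part (ii) in Sections~\ref{ss:single}--\ref{ss:ub}, and part (iii) in
Section~\ref{ss:large}. We often use the following consequence of \eqref{eq:FPhi} and
Theorem~\ref{thm:fe}:
\begin{equation}\label{eq:testC}
\gs(\ell)\leq1\quad\forall\,\ell\in\N\qquad\Longrightarrow\qquad F^*(\gd,\gb)=0 .
\end{equation}

\subsection{General properties}\label{ss:general}

We have $Z_n(\log\gs)=(\bbE\times E)[e^{\gd\gO_n-\gb H_n}]$. By H\"older's inequality,
$F^*$ is convex on $\cQ$. It is also finite and non-increasing in $\gb$, and therefore
continuous in $\gb$. Hence $\cC=\{F^*\leq0\}$ is convex and equals
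$\{(\gd,\gb)\in\cQ\colon\gb\geq\gb_c(\gd)\}$, so $\gb_c$ is convex. By
\eqref{eq:testC}, $\gb_c(0)=0$.

Since $\go_1$ is not constant, there is an $\gep>0$ such that
$\alpha=\sup_x\bbP(|\go_1-x|\leq\gep)<1$. By independence,
$\bbP(|\gO_\ell|\leq\gep)\leq\alpha$ for all $\ell\in\N$. So, for $\gb\geq\gd/\gep$,
\[
\sup_{\ell\in\N}\gs(\ell)\leq\alpha\,e^{\gd^2/4\gb}+e^{\gep(\gd-\gb\gep)} .
\]
The right-hand side is less than $1$ for large $\gb$, and so $\gb_c(\gd)<\infty$ by
\eqref{eq:testC}.

A finite convex function is continuous on $(0,\infty)$. Continuity at $0$ follows from
$0\leq\gb_c(\gd)\leq\gd\,\gb_c(1)$ for $\gd\leq1$. The ratio $\gb_c(\gd)/\gd$ is
non-decreasing by convexity. It is positive for small $\gd$ by part (ii), whose proof
does not use strict monotonicity. Hence $\gb_c$ is strictly increasing. \qed

\subsection{The single-site partition function}\label{ss:single}

\begin{lemma}\label{lem:g}
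For $|\gep|\leq\gd^3$, let
\[
\gb=\tfrac12\gd^2-\tfrac13m_3\gd^3-\gep,\qquad a_*=(1+m_3\gd)\,\gep-\uk\,\gd^4 .
\]
The following hold uniformly in $\gep$.\\
{\rm (1)} There is a $C<\infty$ such that, for all small $\gd>0$ and all $\ell\in\N$,
\[
\Big|\log\gs(\ell)-a_*\ell+\tfrac12\gd^4\binom\ell2\Big|\leq C(\gd^2\ell)^{5/2}.
\]
{\rm (2)} For every $s_0>0$ there is a $c>0$ such that $\log\gs(\ell)\leq-2c$ for all
small $\gd>0$ and all $\ell\geq s_0/\gd^2$.
\end{lemma}

\begin{proof}
Put $s=\gd^2\ell$ and $y=\frac12-\gb/\gd^2=\frac13m_3\gd+\gep/\gd^2=O(\gd)$. Then
\[
\gs(\ell)=\bbE[\varphi_y(\gd\gO_\ell)],\qquad
\varphi_y(x)=\exp\big(x-(\tfrac12-y)x^2\big).
\]
Take $\gd\leq1$ so small that $|y|\leq\frac14$.

\medskip\noindent(1)
The fifth derivative of $\varphi_y$ is bounded on $\R$, uniformly in $|y|\leq\frac14$.
Hence, for all $x\in\R$,
\[
\varphi_y(x)=1+x+yx^2+(y-\tfrac13)x^3+(\tfrac12y^2-\tfrac1{12})x^4+O(|x|^5).
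\]
The first four moments of $\gO_\ell$ are $0$, $\ell$, $m_3\ell$ and
$m_4\ell+6\binom\ell2$. Moreover,
$\bbE[|\gO_\ell|^5]\leq\bbE[\gO_\ell^6]^{5/6}=O(\ell^{5/2})$ and
$y^2\gd^4\ell^2=O(s^{5/2})$. Since
$y\gd^2+(y-\frac13)m_3\gd^3-\frac1{12}m_4\gd^4=a_*$, we get
\begin{equation}\label{eq:taylor}
\gs(\ell)=1+a_*\ell-\tfrac12\gd^4\binom\ell2+O(s^{5/2}).
\end{equation}
Note that $a_*\ell=O(\gd^3\ell)=O(s^{3/2})$. By Jensen's inequality and the bound
$\varphi_y\leq e$, we also have $-s\leq\log\gs(\ell)\leq1$. If $s\leq1$, then
$\log\gs(\ell)=\gs(\ell)-1+O(s^3)$, and the claim follows from \eqref{eq:taylor}.
If $s>1$, then each of the three terms on the left-hand side of the claim is $O(s^2)$.

\medskip\noindent(2)
Let $X$ be standard normal. Integration by parts gives
\[
\big|\gs(\ell)-\bbE[\varphi_0(\sqrt s\,X)]\big|
\leq\|\varphi_y-\varphi_0\|_\infty
+\|\varphi_0'\|_1\,\sup_x\big|\bbP(\gO_\ell\leq x\sqrt\ell)-\bbP(X\leq x)\big| .
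\]
By the central limit theorem, the right-hand side tends to $0$ as $\gd\downarrow0$,
uniformly in $\ell\geq s_0/\gd^2$. It remains to note that
\[
\log\bbE[\varphi_0(\sqrt s\,X)]=\frac{s}{2(1+s)}-\frac12\log(1+s)
\]
vanishes at $s=0$ and has derivative $-s/[2(1+s)^2]<0$ for $s>0$.
\end{proof}

Let $\sigma_\gd=\frac12\gd^4\rho(\gd^4)$. This equals $\gl_2\gd^4\log(1/\gd)$ for
$d=2$ and $\frac14(\gl_d-1)\gd^4$ for $d\geq3$. So \eqref{eq:sharp} follows from
\begin{equation}\label{eq:goal}
\gep_\gd=\uk\,\gd^4+[1+o(1)]\,\sigma_\gd .
\end{equation}
For fixed $t>0$, choose $\gep$ in Lemma~\ref{lem:g} such that $a_*=t\sigma_\gd$. Then
\[
\gep=\uk\,\gd^4+[t+o(1)]\,\sigma_\gd ,
\]
and $|\gep|\leq\gd^3$ for small $\gd$. To prove \eqref{eq:goal}, it suffices to show
for small $\gd$ that the corresponding $\gb$ satisfies $\gb<\gb_c(\gd)$ if $t>1$, and
$\gb\geq\gb_c(\gd)$ if $t<1$.

\subsection{Small charge bias: lower bound on the critical curve}\label{ss:lb}

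Let $t>1$. Since $\ell^{5/2}\leq\ell^3=\ell+6\binom\ell2+6\binom\ell3$,
Lemma~\ref{lem:g}(1) gives
\[
\log\gs(\ell)\geq(t\sigma_\gd-C\gd^5)\,\ell
-\big(\tfrac12\gd^4+6C\gd^5\big)\binom\ell2-6C\gd^5\binom\ell3 .
\]
Apply Proposition~\ref{pr:lower} with $p=\gd^4/\log(1/\gd)$. By \eqref{eq:r},
$r(p)\sim\rho(\gd^4)=O(\log(1/\gd))$. Therefore
\[
F^*(\gd,\gb)\geq t\sigma_\gd-\tfrac12\gd^4r(p)-o(\gd^4)=[t-1-o(1)]\,\sigma_\gd>0,
\]
and so $\gb<\gb_c(\gd)$.

\subsection{Small charge bias: upper bound on the critical curve}\label{ss:ub}

Let $t<1$, and put $\eta=\frac14(1-t)$ and $w=\frac12(1-\eta)\gd^4$. For
$\gd^2\ell\leq s_0$, the error in Lemma~\ref{lem:g}(1) is at most
\begin{equation}\label{eq:err}
C\sqrt{s_0}\;\gd^4\ell^2=C\sqrt{s_0}\;\gd^4\Big[\ell+2\binom\ell2\Big].
\end{equation}
Since $\sigma_\gd/\gd^4$ is bounded away from $0$, we can fix $s_0>0$, independently of
$\gd$, such that
\[
\log\gs(\ell)\leq(t+\eta)\sigma_\gd\,\ell-w\binom\ell2,\qquad\gd^2\ell\leq s_0 .
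\]
We have $t+\eta=1-3\eta<(1-\eta)^2$ and $w\rho(w)\sim(1-\eta)\sigma_\gd$. Hence
$(t+\eta)\sigma_\gd\leq(1-\eta)w\rho(w)$ for small $\gd$. Together with
Lemma~\ref{lem:g}(2), this shows that $\log\gs\leq q\vee(-2c)$, in the notation of
Proposition~\ref{pr:upper}. Thus $F^*(\gd,\gb)=0$, and so $\gb\geq\gb_c(\gd)$. This
completes the proof of part (ii). \qed

\begin{remark}\label{rem:weak}
The weaker bound $\gep_\gd\geq[\uk+o(1)]\gd^4$ of \cite{BdHP18} does not need
Proposition~\ref{pr:upper}. For $\eta\in(0,\frac14)$, take $a_*=-\eta\gd^4$ and
$C\sqrt{s_0}\leq\eta$. Then Lemma~\ref{lem:g} and \eqref{eq:err} give $\gs\leq1$,
and \eqref{eq:testC} applies.
\end{remark}

\subsection{Large charge bias}\label{ss:large}

The proof of part (iii) has 3 Steps.

\medskip\noindent{\bf 1.\ Two observations.}
Consider the path along the first axis that visits $1,2,1,2,\dots,1,2$, then
$3,4,3,4,\dots,3,4$, and so on, with $\ell$ visits to each site. It gives
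$Z_{2k\ell}(\log\gs)\geq(2d)^{-2k\ell}\gs(\ell)^{2k}$ for all $k\in\N$. Hence
\begin{equation}\label{eq:testE}
\gs(\ell)>(2d)^\ell\ \text{ for some }\ell\in\N\qquad\Longrightarrow\qquad
\gb<\gb_c(\gd).
\end{equation}

Let $\Sigma$ be the closure of the additive semigroup generated by the support of
$\go_1$. If an open set $O$ meets $\Sigma$, then $\bbP(\gO_\ell\in O)>0$ for some
$\ell\in\N$. We claim that $\Sigma$ is a group. Let $x\in\Sigma\setminus\{0\}$. Since
$\go_1$ is centred and not constant, there is an $x'\in\Sigma$ of the opposite sign.
By Dirichlet's approximation theorem, $|jx+kx'|$ can be made arbitrarily small with
$j,k\in\N$. The points $(j-1)x+kx'\in\Sigma$ then approximate $-x$, so $-x\in\Sigma$.
Thus $\Sigma$ is the smallest closed subgroup of $\R$ containing the support of
$\go_1$. It equals $T\Z$ if $T>0$, and $\R$ if $T=0$.

\medskip\noindent{\bf 2.\ The limit of $\gb_c(\gd)/\gd$.}
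If $T>0$ and $\gb=\gd/T$, then $\gd x-\gb x^2\leq0$ on $T\Z$. So
$\gb_c(\gd)\leq\gd/T$ by \eqref{eq:testC}. Conversely, let $T\geq0$ and $0<t<1/T$.
The interval $(0,1/t)$ meets $\Sigma$, so $\bbP(\gO_\ell-t\gO_\ell^2>0)>0$ for some
$\ell$. For this $\ell$,
\[
g^*_{\gd,t\gd}(\ell)=\bbE\big[e^{\gd(\gO_\ell-t\gO_\ell^2)}\big]\to\infty,
\qquad\gd\to\infty .
\]
By \eqref{eq:testE}, $\gb_c(\gd)>t\gd$ for large $\gd$. Let $t\uparrow1/T$.

\medskip\noindent{\bf 3.\ Bounded density.}
Let $\psi_\ell$ be the density of $\gO_\ell$. Then
$\|\psi_\ell\|_\infty\leq\|\psi_1\|_\infty$, and $\psi_\ell$ is continuous for
$\ell\geq2$, being the convolution of an integrable function with a bounded one. The
non-empty open set $\{x\colon\psi_2(-x)>0\}$ meets $\Sigma=\R$. Hence
$\psi_{k+2}(0)=\bbE[\psi_2(-\gO_k)]>0$ for some $k\in\N$. Completing the square, we
have, with $X$ standard normal,
\[
\gs(\ell)=\sqrt{\pi/\gb}\;e^{\gd^2/4\gb}\;
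\bbE\Big[\psi_\ell\Big(\frac{\gd}{2\gb}+\frac{X}{\sqrt{2\gb}}\Big)\Big].
\]
Take $\gb=t\gd^2/(4\log\gd)$ with $t>0$ fixed, and let $\gd\to\infty$. The factor in
front of the expectation is $\gd^{1/t-1+o(1)}$. If $t>1$, then
$\sup_{\ell\in\N}\gs(\ell)\to0$, and \eqref{eq:testC} gives $\gb\geq\gb_c(\gd)$ for
large $\gd$. If $t<1$, then take $\ell=k+2$. The expectation tends to
$\psi_{k+2}(0)>0$, so $\gs(k+2)\to\infty$, and \eqref{eq:testE} gives
$\gb<\gb_c(\gd)$ for large $\gd$. Hence $\gb_c(\gd)\sim\gd^2/(4\log\gd)$. \qed

\section{Scaling of the annealed free energy}\label{s:high}

We prove Theorem~\ref{thm:high}. Abbreviate $m=m(\gd)>0$ and $v=v(\gd)$. The claim is
equivalent to
\begin{equation}\label{eq:Fgoal}
F(\gd,\gb)\sim-\gb\big[m^2+v+2m^2\rho(\gb)\big],\qquad\gb\downarrow0 .
\end{equation}
Both bounds use the identity
$\bbE^\gd[\gO_\ell^2]=m^2\ell^2+v\ell=(m^2+v)\ell+2m^2\binom\ell2$.

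\medskip\noindent{\bf Lower bound:}
By Jensen's inequality, $\log g_{\gd,\gb}(\ell)\geq-\gb\,\bbE^\gd[\gO_\ell^2]$. Apply
Proposition~\ref{pr:lower} with $p=\gb/\log(1/\gb)$, and use \eqref{eq:r}.

\medskip\noindent{\bf Upper bound:}
Fix $\eta\in(0,1)$, and put
\[
b=(1-\eta)(m^2+v)\gb,\qquad w=2(1-\eta)m^2\gb,\qquad a=(1-\eta)w\rho(w).
\]
Choose $s_0>0$ such that $s_0^2\,\bbE^\gd[\go_1^4]\leq\eta m^2$.

If $\ell\sqrt\gb\leq s_0$, then
$\gb\,\bbE^\gd[\gO_\ell^4]\leq\gb\ell^4\,\bbE^\gd[\go_1^4]\leq\eta\,\bbE^\gd[\gO_\ell^2]$.
Since $e^{-x}\leq1-x+x^2$ for $x\geq0$, we get
\[
\log g_{\gd,\gb}(\ell)\leq-(1-\eta)\gb\,\bbE^\gd[\gO_\ell^2]=-b\ell-w\binom\ell2 .
\]

If $\ell\sqrt\gb>s_0$, then we use $\gb x^2\geq ux-u^2/4\gb$ with $u=ms_0\sqrt\gb$.
For small $\gb$ we have $\log\bbE^\gd[e^{-u\go_1}]\leq-\frac34mu$ and
$a+b\leq\frac14mu$. Therefore
\[
\log g_{\gd,\gb}(\ell)+(a+b)\ell\leq\tfrac14m^2s_0^2-\tfrac12mu\ell
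\leq-\tfrac14m^2s_0^2 .
\]

In both cases $\log g_{\gd,\gb}(\ell)+(a+b)\ell\leq q(\ell)\vee(-2c)$, with $q$ as in
Proposition~\ref{pr:upper} and $c=\frac18m^2s_0^2$. Hence $F(\gd,\gb)\leq-(a+b)$ for
small $\gb$. Since $\rho(w)\sim\rho(\gb)$ and $\eta$ is arbitrary, \eqref{eq:Fgoal}
follows. \qed

\end{document}
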